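\documentclass[oneside]{scrartcl}
\setkomafont{sectioning}{\bfseries}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[left=2.7cm,right=2.7cm,top=1.5cm,bottom=1.5cm,includeheadfoot]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\sca}{\mathfrak s}
\newcommand{\one}{\mathbf 1}
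\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\title{Sharp concentration and Gaussian approximation for scalar ergodic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a two-sided concentration inequality for the supremum of the empirical process of a scalar ergodic diffusion over an arbitrary class of functions. It is centred at the mean of the limiting Gaussian supremum, has the exact Gaussian variance term and a Bernstein-type remainder, and involves neither entropy conditions nor logarithmic factors. The diffusion is only required to have a spectral gap, and this condition is necessary. The inequality follows from a Gaussian coupling of local time at a fixed time. Uniformly over all functions bounded by one, the coupling error is of order $t^{-1/2}\log t$, which we show to be optimal. We obtain corresponding results for stochastic integrals, where a logarithmic correction turns out to be unavoidable. These results strengthen the uniform concentration inequalities of Aeckerle-Willems and Strauch. As an application, we bound all moments of the $\sup$-norm error of invariant density estimators at the rate $t^{-1/2}$.
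\end{abstract}

\section{Introduction}\label{sec:intro}
Bounding the maximal error of an estimator usually amounts to bounding the supremum of an empirical process. For independent data, Talagrand's inequality (see \cite{Bou} for sharp constants) reduces this task to the study of three numbers: the expected supremum, the largest variance and a uniform bound on the functions. No further information on the class is needed.

Aeckerle-Willems and Strauch \cite{AS} developed a substitute for this tool for scalar ergodic diffusions, using martingale approximation and generic chaining. Their inequalities are one-sided and apply to classes of continuous, compactly supported functions with polynomial covering numbers. The leading terms contain powers of $\log t$, so the bounds diverge as the observation time $t$ grows. The present paper removes these restrictions and identifies the exact leading terms.

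\subsection{Basic framework and main results}
Let $X$ be a stationary ergodic solution of
\begin{equation}\label{sde}
\mathrm dX_t=b(X_t)\d t+\sigma(X_t)\d W_t,
\end{equation}
with invariant law $\mu$. We write $\mu(f)=\int f\d\mu$ and study the processes
\[
\GG_t(f):=\sqrt t\Big(\frac1t\int_0^tf(X_s)\d s-\mu(f)\Big),\qquad
\HH_t(f):=\sqrt t\Big(\frac1t\int_0^tf(X_s)\d X_s-\mu(fb)\Big),
\]
indexed by a countable class $\FF$ of Borel functions. The supremum of the absolute value over $\FF$ is denoted by $\|\cdot\|_\FF$. The letters $C$ and $c$ stand for positive \emph{absolute} constants which may change from line to line.

\begin{assumption}\label{A1}
The coefficients $b,\sigma$ are locally Lipschitz, and $\sigma$ has no zeros. There is a probability density $\rho(x)$ proportional to $\sigma^{-2}(x)\exp(\int_0^x2b/\sigma^2)$, and the scale function
\[
\sca(x):=\int_0^x\frac{\mathrm dz}{\sigma^2(z)\rho(z)}
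\]
maps $\R$ onto $\R$. The initial value $X_0$ has law $\mu(\mathrm dx)=\rho(x)\d x$.
\end{assumption}

\begin{assumption}\label{A2}
There is a constant $\kappa>0$ such that $\mu(|\sca|\ge R)\le\kappa/R$ for all $R>0$.
\end{assumption}

By Muckenhoupt's criterion \cite{Muc}, Assumption \ref{A2} holds for some $\kappa$ if and only if $X$ has a spectral gap. It covers all diffusions considered in \cite{AS}. We measure the size of a function by
\begin{equation}\label{star}
\|f\|_*:=\sup_{R\ge0}\ (\kappa+R)\int_{\{|\sca|\ge R\}}|f|\d\mu\ \le\ 2\kappa\|f\|_\infty .
\end{equation}
This norm is finite for many unbounded functions. In the setting of \cite{AS}, one has $\|f\|_*\lesssim\|f\|_{L^1(\R)}$ and $\|fb\|_*\lesssim\|f\|_\infty$.

\paragraph{Main results}
Let $\GG$ be the Gaussian limit of $\GG_t$, let $\varsigma^2:=\sup_{f\in\FF}\Var\GG(f)$, and suppose that $\|f\|_*\le U$ on $\FF$. Theorem \ref{thm:emp} states that, for all $t>0$ and $u\ge1$,
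\begin{equation}\label{intro:conc}
\P\Big(\big|\,\|\GG_t\|_\FF-\E\|\GG\|_\FF\big|>\varsigma\sqrt{2u}+C\frac{Uu}{\sqrt t}\Big)\le3\e^{-u},
\end{equation}
and that the same holds with $\E\|\GG_t\|_\FF$ as the centre. Moreover, for each $t$ there is one coupling under which, for every such class and every $u\ge1$,
\begin{equation}\label{intro:kmt}
\P\Big(\|\GG_t-\GG\|_\FF>\frac{CU}{\sqrt t}\big(u+\log(1+t/\kappa)\big)\Big)\le\e^{-u}.
\end{equation}
Theorem \ref{thm:int} treats the stochastic integrals $\HH_t$. Proposition \ref{prop:sharp} shows that the spectral gap is necessary for \eqref{intro:conc}, that the logarithm in \eqref{intro:kmt} is necessary, and that the analogue of \eqref{intro:conc} for $\HH_t$ needs a correction term.

\paragraph{Relation to earlier work}
For a single function, Bernstein inequalities with the term $\varsigma\sqrt{2u}$ are due to Lezaud \cite{Lez} and Gao, Guillin and Wu \cite{GGW}. For suprema, the closest work is \cite{AS}; a term-by-term comparison is given in Remark \ref{rem:comp}. Hu and Simchi-Levi \cite{HS} recently obtained chaining bounds for $\GG_t$ which adapt to each function of the class. Their bounds involve the complexity of the class in the uniform norm, and so do not control the supremum over an infinite class of indicators. Regeneration gives inequalities without entropy conditions for Markov chains \cite{Ada,AB}. These concern deviations above a multiple of the mean and carry a logarithm of the sample size in the exponential regime.

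That entropy conditions are not needed \emph{asymptotically} was discovered by van der Vaart and van Zanten \cite{VZ}: for scalar diffusions, a class bounded in $L^1(\mu)$ is Donsker if and only if it is pregaussian. Our results give a quantitative form of this phenomenon. The rate in \eqref{intro:kmt} is that of Koml\'os, Major and Tusn\'ady \cite{KMT} for the empirical distribution function of independent data, but here it holds in total variation. Strong approximations of real- or vector-valued additive functionals are given in \cite{MR,LW}. They are uniform in time, whereas our coupling is uniform in the function and depends on $t$. Dalalyan and Rei{\ss} \cite{DR} used local time to compare the diffusion experiment with Gaussian white noise.

\subsection{Structure and techniques: an overview}
\paragraph{Gaussian approximation of local time}
Both $\GG_t$ and $\HH_t$ can be written, up to a boundary term, as integrals against the spatial increments of local time. Section \ref{sec:lt} approximates these increments by white noise. At an inverse local time, the Ray--Knight theorem provides a natural white noise. Its use for concentration is familiar from the study of cover times \cite{Zha}. The approximation error is a stochastic integral with a scalar multiplier, which we bound on dyadic blocks by a comparison argument of Hajek \cite{Haj}. This step replaces chaining.

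\paragraph{Passing to a fixed time}
Simply replacing the inverse local time by $t$ would cost an error of order $t^{-1/4}$; see \cite{LW} for the same obstacle in finite dimension. We use a last-exit decomposition instead, as in the Ray--Knight theorems of \cite{BY,Leu}. The main step is to show that fixing the time changes the law of the suitably stopped Ray--Knight noise only by a density $1+O(t^{-1/2})$. F\"ollmer's drift \cite{Fol,Leh} then removes this density by a shift of the same order.

\paragraph{Uniform concentration}
In Section \ref{sec:conc}, the coupling transfers Gaussian concentration to $\GG_t$ and $\HH_t$. For $\GG_t$, the logarithm in the coupling error can be absorbed by the variance term. Section \ref{sec:class} specialises the results to the drift class of \cite{AS}. The longer proofs are given in the Appendix.

\subsection{Statistical applications}
Section \ref{sec:stat} concerns the local time and kernel estimators of $\rho$. Weak convergence of the local time estimator in $\sup$-norm at the rate $t^{-1/2}$ is known \cite{Kut,VZ}, while the moment bounds of \cite{AS} have the order $\sqrt{\log t/t}$. We obtain moment bounds of order $t^{-1/2}$ and a finite-sample Gaussian approximation of the entire error curve.

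\section{Gaussian approximation of diffusion local time}\label{sec:lt}
Assumptions \ref{A1} and \ref{A2} are in force unless stated otherwise. The local martingale $Y:=\sca(X)$ is a time-changed Brownian motion with invariant law $m:=\mu\circ\sca^{-1}$. Its semimartingale local time $\ell_t=(\ell_t^y)_{y\in\R}$ is jointly continuous, has compact support in $y$, and satisfies $\int_0^tF(Y_s)\d s=\int F\ell_t\d m$. For $\phi\in L^2(\R)$, put
\[
S_t(\phi):=\int_0^t\phi(Y_s)\d Y_s-\int_{Y_0}^{Y_t}\phi(y)\d y.
\]
If $\phi$ has locally bounded variation, the It\^o--Tanaka formula gives
\begin{equation}\label{tanaka}
S_t(\phi)=-\frac12\int\ell_t\d\phi=\frac12\int\phi\d\ell_t,
\end{equation}
where the integrals are taken in the space variable.

For a two-sided Brownian motion $B$ with $B_0=0$, write $B(\phi):=\int\phi\d B$. Set $R_{-1}:=0$ and, for $j\ge0$,
\[
R_j:=2^j\kappa,\qquad I_j^+:=[R_{j-1},R_j],\qquad I_j^-:=-I_j^+,\qquad I_j:=I_j^+\cup I_j^- .
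\]
A countable class $\Phi\subset L^2(\R)$ enters our bounds through the quantities
\[
w_j:=\E\sup_{\phi\in\Phi}|B(\phi\one_{I_j})|,\qquad a_j:=\sqrt{R_j}\,w_j,\qquad a_*=a_*(\Phi):=\sup_ja_j,\qquad\Lambda(t):=\sum_{j:\,R_j\le t}a_j.
\]
Since $\|\phi\one_{I_j}\|_{L^2}\le\sqrt{\pi/2}\,w_j$, we have, for $\phi\in\Phi$,
\begin{equation}\label{basic}
\sum_jw_j\le\frac{4a_*}{\sqrt\kappa},\qquad\|\phi\|_{L^2}\le\frac{5a_*}{\sqrt\kappa},\qquad\int_{I_j}|\phi|\le2a_j.
\end{equation}

\begin{theorem}\label{thm:lt}
For every $t>0$, an extension of the probability space carries a two-sided Brownian motion $B$ such that, for every countable $\Phi\subset L^2(\R)$ with $a_*<\infty$ and every $u\ge1$,
\[
\P\Big(\sup_{\phi\in\Phi}\big|S_t(\phi)-\sqrt t\,B(\phi)\big|>C\big(\Lambda(t)+a_*u\big)\Big)\le\e^{-u}.
\]
\end{theorem}

The proof is given in Appendix \ref{app:lt}. From now on, $B$ is the Brownian motion of Theorem \ref{thm:lt}. It depends neither on $\Phi$ nor on $u$.

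\section{Uniform concentration of empirical processes and stochastic integrals}\label{sec:conc}
\subsection{Empirical processes}
For $\|f\|_*<\infty$, define
\[
\phi_f(y):=2\int_{\{\sca>y\}}(f-\mu(f))\d\mu=-2\int_{\{\sca\le y\}}(f-\mu(f))\d\mu .
\]
Then $|\phi_f(y)|\le C\|f\|_*/(\kappa+|y|)$, so $\phi_f\in L^2(\R)$, and \eqref{tanaka} gives $\sqrt t\,\GG_t(f)=S_t(\phi_f)$. The Gaussian limit is realised as
\begin{equation}\label{defG}
\GG(f):=B(\phi_f)=2\int\big(f(x)-\mu(f)\big)B_{\sca(x)}\,\mu(\mathrm dx),
\end{equation}
the second form following by integration by parts. Let $\FF$ be a countable class and $U\in(0,\infty)$, with
\begin{equation}\label{Usig}
\sup_{f\in\FF}\|f\|_*\le U,\qquad\varsigma^2:=\sup_{f\in\FF}\Var\GG(f)=\sup_{f\in\FF}\|\phi_f\|_{L^2}^2 .
\end{equation}

\begin{lemma}\label{lem:width}
Let $\Phi:=\{\phi_f:f\in\FF\}$ and $M_j:=\sup_{f\in\FF}\int_{\{|\sca|\ge R_{j-1}\}}|f-\mu(f)|\d\mu$. Then
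\[
w_j\le C\sqrt{R_j}\,M_j,\qquad a_*\le CU,\qquad\Lambda(t)\le CU\big(1+\log(1+\sqrt t\,\varsigma/U)\big).
\]
In particular, $\varsigma+\E\|\GG\|_\FF\le CU/\sqrt\kappa$.
\end{lemma}
\begin{proof}
On each of $I_j^\pm$, the supremum norm and the variation of $\phi_f$ are at most $2M_j$. Integration by parts gives the first bound. The second follows because \eqref{star} implies $R_jM_j\le4U$. The last assertion then follows from \eqref{basic}.

To bound $\Lambda(t)$, we may assume $\varsigma>0$. Divide each of $I_j^\pm$ into $n$ equal intervals, and let $B^{(n)}$ be the linear interpolation of $B$ at their endpoints. The Cauchy--Schwarz inequality and integration by parts give
\[
|B(\phi_f\one_{I_j})|\le\varsigma\,\|(B^{(n)})'\|_{L^2(I_j)}+4M_j\sup_{I_j}|B-B^{(n)}|.
\]
The two random factors have means at most $\sqrt{2n}$ and $C\sqrt{R_j\log(2n)/n}$. With $x_j:=\sqrt{R_j}\,\varsigma/U$, it follows that $a_j\le CU(x_j\sqrt n+n^{-1/4})$. If $x_j\le1$, the choice $n=\lceil1/x_j\rceil$ gives $a_j\le CUx_j^{1/4}$. These terms sum to at most $CU$. There are at most $1+2\log_2(1+\sqrt t\,\varsigma/U)$ other indices with $R_j\le t$, and each contributes at most $CU$.
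\end{proof}

\begin{theorem}\label{thm:emp}
Grant Assumptions \ref{A1} and \ref{A2}, and let $\FF$ be a countable class satisfying \eqref{Usig}. For all $t>0$ and $u\ge1$,
\begin{equation}\label{emp1}
\P\Big(\|\GG_t-\GG\|_\FF>\frac{CU}{\sqrt t}\Big(u+\log\Big(1+\frac{\sqrt t\,\varsigma}U\Big)\Big)\Big)\le\e^{-u}.
\end{equation}
Furthermore, for both $z=\E\|\GG\|_\FF$ and $z=\E\|\GG_t\|_\FF$,
\begin{equation}\label{emp2}
\P\Big(\big|\,\|\GG_t\|_\FF-z\big|>\varsigma\sqrt{2u}+C\frac{Uu}{\sqrt t}\Big)\le3\e^{-u}.
\end{equation}
Consequently, $(\E\|\GG_t\|_\FF^p)^{1/p}\le\E\|\GG\|_\FF+C(\varsigma\sqrt p+Up/\sqrt t)$ for all $p\ge1$.
\end{theorem}
\begin{proof}
Theorem \ref{thm:lt} and Lemma \ref{lem:width} give \eqref{emp1}. Put $x:=\sqrt t\,\varsigma/U$. Integrating \eqref{emp1} shows that the two values of $z$ differ by at most $CU(1+\log(1+x))/\sqrt t$. Apply \eqref{emp1} at level $u+1$ and Gaussian concentration \eqref{borell} at level $u-1/5$. Outside an event of probability $(\e^{-1}+2\e^{1/5})\e^{-u}\le3\e^{-u}$, we obtain
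\[
\big|\,\|\GG_t\|_\FF-z\big|\le\varsigma\sqrt{2u-2/5}+\frac{C_1U}{\sqrt t}\big(u+\log(1+x)\big)
\]
with an absolute constant $C_1$. Now
\[
\sqrt{2u-2/5}\le\sqrt{2u}-\frac1{8\sqrt u},\qquad C_1\log(1+x)\le C_1\sqrt x\le\frac x{8\sqrt u}+2C_1^2\sqrt u .
\]
Since $Ux/\sqrt t=\varsigma$, the two terms involving $1/(8\sqrt u)$ cancel. This proves \eqref{emp2}, and integration gives the moment bound.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(a)] Since $\varsigma\le CU/\sqrt\kappa$, inequality \eqref{emp1} implies \eqref{intro:kmt}.
\item[(b)] By the central limit theorem, the constant $\sqrt2$ in \eqref{emp2} cannot be lowered, even for one function. In Bousquet's inequality \cite{Bou}, the variance is increased by a term proportional to the expected supremum. No such term is needed here.
\end{itemize}
\end{remark}

\subsection{Stochastic integrals}
If $f\sigma\in L^2(\mu)$, the function $\psi_f:=(f\sigma^2\rho)\circ\sca^{-1}$ satisfies $\|\psi_f\|_{L^2}^2=\mu(f^2\sigma^2)$ and $\psi_f(Y)\d Y=(f\sigma)(X)\d W$. If also $\|fb\|_*<\infty$, then
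\begin{equation}\label{repH}
\sqrt t\,\HH_t(f)=S_t(\phi_{fb}+\psi_f)+\int_{Y_0}^{Y_t}\psi_f(y)\d y.
\end{equation}
The Gaussian limit is therefore $\HH(f):=B(\phi_{fb}+\psi_f)$.

\begin{theorem}\label{thm:int}
Grant Assumptions \ref{A1} and \ref{A2}. Let $\FF$ be a countable class with $f\sigma\in L^2(\mu)$ for all $f\in\FF$ and, for some $U\in(0,\infty)$,
\[
\sup_{f\in\FF}\|fb\|_*+a_*(\{\psi_f:f\in\FF\})\le U.
\]
Put $w:=\E\|\HH\|_\FF$ and $\varsigma^2:=\sup_{f\in\FF}\Var\HH(f)$. For all $t>0$, $u\ge1$ and $\ep\in(0,1]$,
\begin{gather}
\P\Big(\|\HH_t-\HH\|_\FF>\frac{CU}{\sqrt t}\Big(u+\log\Big(1+\frac{\sqrt t\,w}U\Big)\Big)\Big)\le\e^{-u},\label{int1}\\
\P\Big(\big|\,\|\HH_t\|_\FF-w\big|>\ep w+\varsigma\sqrt{2u}+\frac{CU}{\sqrt t}\Big(u+\log\frac1\ep\Big)\Big)\le3\e^{-u}.\label{int2}
\end{gather}
\end{theorem}
\begin{proof}
For $\Phi=\{\phi_{fb}+\psi_f:f\in\FF\}$, Lemma \ref{lem:width} and the contraction principle \eqref{contr} give $a_j\le\min\{CU,\sqrt{R_j}\,w\}$. Hence $\Lambda(t)\le CU(1+\log(1+\sqrt t\,w/U))$. With probability at least $1-2^{1-j}$, both $Y_0$ and $Y_t$ lie in $[-R_j,R_j]$. In that case \eqref{basic} bounds the last term of \eqref{repH} by $2(j+1)U$. Taking $j$ of order $u$, we deduce \eqref{int1} from Theorem \ref{thm:lt}. For \eqref{int2}, combine \eqref{int1} with \eqref{borell} and with the inequality $\log(1+x)\le\eta x+\log(1/\eta)$ for $\eta=\ep/C\le1$.
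\end{proof}

\subsection{Sharpness}
\begin{proposition}\label{prop:sharp}
\begin{itemize}
\item[\upshape(a)] Grant only Assumption \ref{A1}, and let $f=\one_{(0,\infty)}$. Suppose that, for some $L<\infty$, one has $\P(|\GG_t(f)|>L(\sqrt u+u/\sqrt t))\le3\e^{-u}$ for all $t,u\ge1$. Then Assumption \ref{A2} holds for some $\kappa$.
\item[\upshape(b)] Let $b=-\tanh$ and $\sigma\equiv1$. There is a countable, uniformly bounded class $\FF$ such that, for all large $t$ and every coupling of $\GG_t$ and $\GG$,
\[
\E\|\GG_t-\GG\|_\FF\ge c\,\frac{\log t}{\sqrt t}.
\]
\item[\upshape(c)] For the same diffusion and every large $t$, there is a class $\FF$ as in Theorem \ref{thm:int}, with $U=C$ and $\varsigma\le t^{-1/2}$, such that
\[
\P\Big(\|\HH_t\|_\FF\ge w+c\,\frac{\log t}{\sqrt t}\Big)\ge\frac12 .
\]
\end{itemize}
\end{proposition}

The proof is given in Appendix \ref{app:sharp}. Taking $u=2$ and $\ep=t^{-1/2}$ in \eqref{int2}, we see from (c) that the term $\log(1/\ep)$ has the right order. In particular, \eqref{intro:conc} does not extend verbatim to $\HH_t$.

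\section{Exponential inequalities under a drift condition}\label{sec:class}
We now turn to the class of diffusions used in \cite{AS}.

\begin{definition}\label{def:class}
Fix $A,\gamma>0$, $\mathsf C\ge1$ and a locally Lipschitz $\sigma$ with $0<\underline\nu\le|\sigma|\le\overline\nu<\infty$. The class $\Sigma$ consists of all locally Lipschitz $b$ such that $|b(x)|\le\mathsf C(1+|x|)$ on $\R$ and $\operatorname{sgn}(x)b(x)/\sigma^2(x)\le-\gamma$ for $|x|>A$.
\end{definition}

In this section and the next, $L$ denotes constants depending only on $A,\gamma,\mathsf C,\underline\nu,\overline\nu$. For a countable class $\FF$ of Borel functions, put
\[
U_1:=\sup_{f\in\FF}\sup_{x\in\R}\int_x^{x+1}|f|,\qquad U_2:=\sup_{f\in\FF}\|f\|_{L^2(\R)},\qquad U_\infty:=\sup_{f\in\FF}\|f\|_\infty .
\]
If $U_2<\infty$, let $\omega:=\sup_x\E\sup_{f\in\FF}|B(f\one_{[x,x+1]})|$. We write $\GG_t^b(f):=\GG_t(fb)$.

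\begin{corollary}\label{cor:class}
Every $b\in\Sigma$ satisfies Assumptions \ref{A1} and \ref{A2} with $\kappa=L$, and $\sup_{f\in\FF}\|f\|_*\le LU_1$. For all $t>0$ and $p\ge1$, each of the following bounds holds whenever its right-hand side is finite:
\begin{align}
\big(\E\|\GG_t\|_\FF^p\big)^{1/p}&\le LU_1\Big(\sqrt p+\frac p{\sqrt t}\Big),\tag{I}\\
\big(\E\|\GG_t^b\|_\FF^p\big)^{1/p}&\le L\Big(U_1\sqrt p+U_\infty\frac p{\sqrt t}\Big),\tag{II}\\
\big(\E\|\HH_t\|_\FF^p\big)^{1/p}&\le L\Big(\omega+U_2\sqrt p+(U_\infty+\omega)\frac p{\sqrt t}\Big).\tag{III}
\end{align}
\end{corollary}
\begin{proof}
The drift condition makes $\rho$ well defined. Put $q:=\sigma^2\rho$, so that $q'=2b\rho$. We argue on the positive half-line; the negative one is symmetric. The conditions on $b$ give
\[
q(z)\le Lq(x)\e^{-2\gamma(z-x)},\qquad0\le x\le z.
\]
Also $q(0)\le L$, since $q\ge q(0)/L$ on $[0,A]$ and $\int\rho=1$. Thus $q(x)\le L\e^{-2\gamma x}$, the function $\sca$ is onto, and $q(x)\sca(x)=\int_0^xq(x)/q(z)\d z\le L$. In particular, $q\le L/(1+|\sca|)$. Next,
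\[
\int_x^\infty|f|\d\mu\le LU_1q(x),\qquad\int_x^\infty|b|\d\mu\le Lq(x),\qquad\int_x^\infty|fb|\d\mu\le LU_1q(x)^{3/4}.
\]
Here the middle integral equals $q(x)/2$ for $x\ge A$, and the last one is at most $LU_1(1+x)q(x)$.

The first bound, applied to $f\equiv1$, gives Assumption \ref{A2} with some $\kappa=L\ge1$. It also gives $\|f\|_*\le LU_1$, so (I) follows from Theorem \ref{thm:emp} and Lemma \ref{lem:width}. The second bound gives $\|fb\|_*\le LU_\infty$. By the third, the class $\{fb\}$ has $M_j\le LU_1R_j^{-3/4}$. Lemma \ref{lem:width} then yields $\E\sup_f|\GG(fb)|\le\sum_jw_j\le LU_1$, which also bounds the standard deviations. This proves (II).

For (III), the process $B(\psi_f\one_{I_j})$ has the same law as $B(f\sqrt q\,\one_{\sca^{-1}(I_j)})$. On $\sca^{-1}(I_j)$ we have $q\le L/R_j$. Since $\sca'=1/q$, this set is the union of two intervals of length at most $L$. By \eqref{contr}, $a_*(\{\psi_f\})\le L\omega$. Theorem \ref{thm:int} therefore applies with $U=L(U_\infty+\omega)$, $w\le L(U_1+\omega)$ and $\varsigma\le L(U_1+U_2)$. Integrate \eqref{int2} with $\ep=1$ and use $U_1\le U_2$.
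\end{proof}

\begin{remark}\label{rem:comp}
In \cite{AS}, the class has polynomial covering numbers and consists of uniformly bounded continuous functions, each supported in an interval of length $\mathcal S$, with $U_2\le\mathbb V\le\sqrt{\mathcal S}$. Then $U_1\le\mathbb V\sqrt{\mathcal S}\le\mathcal S$. Put $l:=\log(\e\sqrt{\mathcal S+pt}/\mathbb V)$. Up to constants and exponentially small terms, Theorem 10 of \cite{AS} bounds the left-hand sides of (I) and (II) by
\[
\mathbb V\sqrt{\mathcal S}\,\big(\sqrt l+\sqrt p\big)+\frac{\mathcal Sp}{\sqrt t}\qquad\text{and}\qquad\mathbb V\sqrt{\mathcal S}\,\big(l^{3/2}+p^{3/2}\big)+\frac p{\sqrt t}.
\]
Corollary \ref{cor:class} deletes $l$ and replaces $p^{3/2}$ by $\sqrt p$. It needs no entropy, continuity or support condition.

For $\mathbb V\le1$, the entropy condition of \cite{AS} and Dudley's bound give $\omega\lesssim\mathbb V\sqrt{\log(\e/\mathbb V)}$. So (III) is of order at most $\mathbb V(\sqrt{\log(\e/\mathbb V)}+\sqrt p)+p/\sqrt t$. Theorem 17 of \cite{AS}, stated for $\sigma^2\equiv1$, has $l$ in place of $\log(\e/\mathbb V)$ and the additional terms $\mathbb V\sqrt{\mathcal S}(l^{3/2}+p^{3/2})+\mathbb V(l+p)t^{-1/4}$.
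\end{remark}

\section{Statistical applications}\label{sec:stat}
The local time estimator $\rho_t^\circ(x):=\rho(x)\ell_t^{\sca(x)}/t$ is the continuous Lebesgue density of the empirical measure $t^{-1}\int_0^t\delta_{X_s}\d s$. For an integrable kernel $K$ and $K_h:=h^{-1}K(\cdot/h)$, the kernel estimator is $\rho_{t,K}(h)=K_h*\rho_t^\circ$. Introduce the Gaussian process
\[
\mathcal Z(x):=2\rho(x)\Big(B_{\sca(x)}-\int B\d m\Big),\qquad x\in\R.
\]

\begin{corollary}\label{cor:stat}
Let $t>0$ and $u,p\ge1$. Under Assumptions \ref{A1} and \ref{A2},
\[
\P\Big(\big\|\sqrt t(\rho_t^\circ-\rho)-\mathcal Z\big\|_{L^1(\R)}>\frac{C\kappa}{\sqrt t}\big(u+\log(1+t/\kappa)\big)\Big)\le\e^{-u}.
\]
If $b\in\Sigma$ and $\varsigma^2:=\sup_x\Var\mathcal Z(x)$, then also
\begin{gather*}
\P\Big(\big\|\sqrt t(\rho_t^\circ-\rho)-\mathcal Z\big\|_\infty>\frac L{\sqrt t}\big(u+\log(1+t)\big)\Big)\le\e^{-u},\\
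\P\Big(\big|\sqrt t\,\|\rho_t^\circ-\rho\|_\infty-\E\|\mathcal Z\|_\infty\big|>\varsigma\sqrt{2u}+\frac{Lu}{\sqrt t}\Big)\le3\e^{-u},\\
\big(\E\|\rho_t^\circ-\rho\|_\infty^p\big)^{1/p}\le L\Big(\sqrt{\frac pt}+\frac pt\Big).
\end{gather*}
The last bound, multiplied by $\|K\|_{L^1}$, also holds for $\sup_{h>0}\|\rho_{t,K}(h)-K_h*\rho\|_\infty$.
\end{corollary}
\begin{proof}
We have $\GG_t(f)=\sqrt t\int f(\rho_t^\circ-\rho)$ and, by \eqref{defG}, $\GG(f)=\int f\mathcal Z$. Apply Theorem \ref{thm:emp} to the step functions with rational values and breakpoints in the unit ball of $L^\infty(\R)$, where $U=2\kappa$, and in the unit ball of $L^1(\R)$, where $U=L$. The final assertion follows from Young's inequality.
\end{proof}

This removes the factor $\sqrt{\log t}$ from Corollaries 13 and 15 of \cite{AS}, uniformly in the bandwidth. By Proposition \ref{prop:sharp}(b), the coupling rate in $L^1$ is optimal. We do not claim that the logarithm in the $\sup$-norm coupling is optimal.

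\appendix

\section{Basic auxiliary results}\label{app:aux}
We use four classical inequalities. For a countable $\Phi\subset L^2(\R)$ such that $F:=\sup_\phi|B(\phi)|$ is a.s.\ finite, Gaussian concentration states that
\begin{equation}\label{borell}
\P\Big(|F-\E F|>\sqrt{2u}\,\sup_\phi\|\phi\|_{L^2}\Big)\le2\e^{-u},\qquad u>0.
\end{equation}
For a linear operator $P$ on $L^2(\R)$ of norm at most one, the contraction principle reads
\begin{equation}\label{contr}
\E\sup_\phi|B(P\phi)|\le\E\sup_\phi|B(\phi)|.
\end{equation}
For a right-continuous process $(\eta_v)$ with independent increments in a separable seminormed space and $\eta_0=0$, Etemadi's inequality gives
\begin{equation}\label{etemadi}
\P\Big(\sup_{v\le v_0}\|\eta_v\|>3x\Big)\le3\sup_{v\le v_0}\P(\|\eta_v\|>x).
\end{equation}
For a bounded continuous martingale $\mathsf M$ with $\mathsf M_0=0$, the Garsia--Neveu lemma gives
\begin{equation}\label{garsia}
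\|\langle\mathsf M\rangle_\infty\|_{L^p}\le p\,\|\mathsf M_\infty\|_{L^{2p}}^2,\qquad p\ge1.
\end{equation}

Call a sequence $(\xi_j)_{j\ge0}$ of nonnegative random variables \emph{tame} if, for an absolute constant $C$,
\[
\E\exp\Big(C^{-1}\sum_jc_j\xi_j^2\Big)\le\exp\Big(\sum_jc_j\Big)\qquad\text{for all }c_j\in[0,1].
\]

\begin{lemma}\label{lem:tame}
\begin{itemize}
\item[\upshape(a)] If $(\xi_j)$ is tame, $c_j\ge0$ and $u\ge1$, then, with probability at least $1-\e^{-u}$,
\[
\sum_jc_j\xi_j^2\le C\Big(\sum_jc_j+u\sup_jc_j\Big),\qquad\sum_jc_j\xi_j\le C\sqrt u\sum_jc_j .
\]
\item[\upshape(b)] A sequence adapted to a filtration $(\mathscr G_j)$ is tame if $\E[\exp(\xi_j^2/C)\mid\mathscr G_{j-1}]\le C$ for all $j$.
\item[\upshape(c)] The sum of two tame sequences is tame. If $(\xi_j)$ is tame, so is $\xi_j':=\sum_{i\le j}2^{-(j-i)/2}\xi_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from Markov's inequality with the weights $c_j/\sup_ic_i$, and then from the Cauchy--Schwarz inequality. In (b), Jensen's inequality gives $\E[\exp(c_j\xi_j^2/C')\mid\mathscr G_{j-1}]\le\e^{c_j}$ for a larger constant $C'$, and we condition successively. The first claim of (c) follows from the Cauchy--Schwarz inequality. For the second, $\sum_jc_j\xi_j'^2\le16\sum_ic_i'\xi_i^2$, where $c_i':=\frac14\sum_{j\ge i}2^{-(j-i)/2}c_j\le1$ and $\sum_ic_i'\le\sum_jc_j$.
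\end{proof}

For a continuous path $\beta$ with $\beta_0=0$, put
\[
\Gamma_y:=\sqrt{|y|}+\sup\{|\beta_x|:x\text{ between }0\text{ and }y\}.
\]

\begin{lemma}\label{lem:dom}
Let $\beta$ be an $(\mathscr F_y)_{y\ge0}$-Brownian motion, $H$ a continuous adapted process and $\Phi\subset L^2(\R)$ a finite class. There is an $\mathscr F_\infty$-measurable tame sequence $(\xi_j)$ such that a.s., for all $j$ and all intervals $J\subset I_j^+$,
\[
\Gamma_{R_j}\le\sqrt{R_j}\,\xi_j,\qquad\max_{\phi\in\Phi}\Big|\int_J\phi H\d\beta\Big|\le w_j\xi_j\sup_{I_j^+}|H|.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:tame}(c), the two bounds may be treated separately. The independent variables $\eta_i:=1+R_i^{-1/2}\sup_{x,y\in I_i^+}|\beta_x-\beta_y|$ form a tame sequence. Since $\Gamma_{R_j}\le\sqrt{R_j}\sum_{i\le j}2^{-(j-i)/2}\eta_i$, the first bound follows.

For the second, we may assume $w_j>0$. For $y\in I_j^+$, put $H_y^*:=\sup_{[R_{j-1},y]}|H|$ and $\widetilde H:=H/H^*$, with $0/0:=0$. Let $\mathsf M_y(\phi):=\int_{R_{j-1}}^y\phi\widetilde H\d\beta$. Since $H^*$ is increasing, integration by parts in $\int\phi H\d\beta=\int H^*\d\mathsf M(\phi)$ gives the bound with
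\[
\xi_j:=4w_j^{-1}\sup_{y\in I_j^+}\max_\phi|\mathsf M_y(\phi)|.
\]
Let $\beta'$ be a Brownian motion independent of $\mathscr F_\infty$. By L\'evy's characterisation, $\mathrm d\beta''=\widetilde H\d\beta+(1-\widetilde H^2)^{1/2}\d\beta'$ defines a Brownian motion on $I_j^+$ which is independent of $\mathscr F_{R_{j-1}}$. Moreover, $\mathsf M_{R_j}(\phi)=\E[\int_{I_j^+}\phi\d\beta''\mid\mathscr F_\infty]$. Jensen's inequality, \eqref{borell} and \eqref{contr} yield
\[
\E\Big[\exp\Big(\max_\phi|\mathsf M_{R_j}(\phi)|^2/(Cw_j^2)\Big)\Bigm|\mathscr F_{R_{j-1}}\Big]\le2.
\]
Doob's $L^2$ inequality for the submartingale $\exp(\max_\phi|\mathsf M_y(\phi)|^2/(2Cw_j^2))$ now verifies the condition of Lemma \ref{lem:tame}(b).
\end{proof}

\section{Proofs for Section \ref{sec:lt}}\label{app:lt}
We construct $B$ without reference to $\Phi$ or $u$. After a shift of $u$, it suffices to prove Theorem \ref{thm:lt} with $C\e^{-u}$ in place of $\e^{-u}$. By monotone convergence, we may take $\Phi$ finite.

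We may also take $\Phi$ to consist of compactly supported step functions. Indeed, let $P_n$ be the orthogonal projection onto the functions which vanish outside $[-R_n,R_n]$ and are constant between consecutive points of $2^{-n}\kappa\mathbb Z$. It commutes with multiplication by $\one_{I_j}$, so it does not increase $w_j$, by \eqref{contr}. Since $\ell_t$ is a.s.\ bounded, $S_t(P_n\phi)\to S_t(\phi)$ in probability, and likewise for $B$.

For such a class and continuous $z\colon\R\to\R$, define the seminorm
\[
N(z):=\max_{\phi\in\Phi}\Big|\int\phi\d z\Big|.
\]
By \eqref{tanaka}, we have to bound $N(\frac12\ell_t-\sqrt tB)$. We shall use that Assumption \ref{A2} implies $R_jm(I_j)\le2\kappa$ and $\int\sqrt{|y|}\d m\le2\sqrt\kappa$.

\subsection{Estimates at inverse local times}
Let $\Q$ be the law of two-sided Brownian motion and $\beta$ the canonical path. We write formulas for $y\ge0$. On the negative half-line they are applied to the reflected path, so stochastic integrals always run away from the origin. For $v>0$, let $r=r^v$ be the pathwise solution of
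\[
r_y=\sqrt v+\beta_y-\Delta_y,\qquad\Delta_y:=\int_0^y\frac{\mathrm dx}{2r_x},
\]
up to its first zero $\zeta$, and put $r=0$ afterwards. Set
\[
Z^v:=(r^v)^2,\qquad\cA(v):=\int_\R Z^v\d m.
\]
These are jointly measurable in $(v,\beta)$. They are nondecreasing in $v$, since solutions cannot cross. By It\^o's formula, $\mathrm dZ^v=2r^v\d\beta$ under $\Q$.

Let $T:=\inf\{s:Y_s=0\}$ and $\tau_v:=\inf\{s:\ell_s^0>v\}$. We use the Ray--Knight theorems in the following form (see \cite[Chapter XI]{RY} and \cite[Part I, Chapter V]{BS}). They are unaffected by the time change.
\begin{itemize}
\item[(RK1)] Given $Y_0=a>0$, the field $\ell_T$ vanishes on $(-\infty,0]$. On $[0,\infty)$, it has the law of the solution of $Z_y=2(y\wedge a)+2\int_0^y\sqrt Z\d\beta$.
\item[(RK2)] The process $(\ell_{\tau_v}-\ell_T)_{v\ge0}$ has stationary independent increments and is independent of $T$. For each $v$, its value has the law of $Z^v$ under $\Q$. In particular, $\tau_v-T$ has the law of $\cA(v)$.
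\end{itemize}

We first record two pathwise bounds. The first is
\begin{equation}\label{path1}
\Gamma_y\le\sqrt v/4\quad\Longrightarrow\quad\inf_{[0,y]}r\ge\sqrt v/2,\quad\Delta_y\le y/\sqrt v\le\sqrt y/4,\quad|r_y-\sqrt v|\le\Gamma_y.
\end{equation}
Indeed, if $x\le y$ and $r\ge\sqrt v/2$ on $[0,x]$, then $\Delta_x\le x/\sqrt v\le\sqrt x/4$. Hence $r_x\ge\sqrt v-\Gamma_y\ge3\sqrt v/4$, and the level $\sqrt v/2$ is never reached. If instead $\sqrt v<4\Gamma_y$, we use $\Delta_y\le\sqrt v+\beta_y$ for $y<\zeta$. Thus, in all cases,
\begin{equation}\label{path2}
\Delta_y\le5\Gamma_y\ \ (y<\zeta),\qquad\sqrt v\le4\Gamma_y\ \ (y\ge\zeta),\qquad|r_y-\sqrt v|\le6\Gamma_y.
\end{equation}

Apply Lemma \ref{lem:dom} on both half-lines with $H=1$ and $H=\beta$, and add the resulting sequences. This gives functions $\xi_j=\xi_j(\beta)\ge1$, tame under $\Q$, such that, for $y\in I_j$ and intervals $J\subset I_j^\pm$,
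\begin{equation}\label{xi}
\Gamma_y\le\sqrt{R_j}\,\xi_j,\qquad\max_\phi\Big|\int_J\phi\d\beta\Big|\le w_j\xi_j,\qquad\max_\phi\Big|\int_J\phi\beta\d\beta\Big|\le a_j\xi_j^2.
\end{equation}
It is important in the next lemma that the exceptional set does not depend on $v$.

\begin{lemma}\label{lem:inv}
Let $v_0>0$ and $u\ge1$. There is a set $E$ of paths with $\Q(E^c)\le C\e^{-u}$ such that, for each $v\in(0,v_0]$, $\Q$-a.s.\ on $E$,
\begin{gather*}
N(\beta)\le Ca_*\sqrt{u/\kappa},\qquad N\big(\tfrac12Z^v-\sqrt v\beta\big)\le C\big(\Lambda(v_0)+a_*u\big),\\
|\cA(v)-v|\le C\big(\sqrt{v_0\kappa u}+\kappa u\big).
\end{gather*}
\end{lemma}
\begin{proof}
Since $N(\beta)\le2\sum_jw_j\xi_j$, the first bound follows from Lemma \ref{lem:tame}(a) and \eqref{basic}.

Let $j_0$ be the least $j\ge0$ with $R_j\ge v_0\e^{2u}$. By the reflection principle, with probability at least $1-2\e^{-u}$ the path $\beta$ hits $-\sqrt{v_0}$ in both $[0,R_{j_0}]$ and $[-R_{j_0},0]$. We work on this event. There, $Z^v$ vanishes outside $[-R_{j_0},R_{j_0}]$ for all $v\le v_0$.

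The contribution of $I_j^+$ to $\int\phi\d(\frac12Z^v-\sqrt v\beta)$ is
\[
\int_{I_j^+}\phi\,(r-\sqrt v)\d\beta=\int_{I_j^+\cap[0,\zeta)}\phi\beta\d\beta-\int_{I_j^+\cap[0,\zeta)}\phi\Delta\d\beta-\sqrt v\int_{I_j^+\cap[\zeta,\infty)}\phi\d\beta .
\]
Integrate the middle term by parts, using that $\Delta$ is increasing. By \eqref{path2} and \eqref{xi}, all three terms are at most $Ca_j\xi_j^2$ in absolute value. For $j>j_0$, only the last term is present, and it is at most $\sqrt{v_0}\,w_j\xi_j\le2^{-(j-j_0)/2}a_*\xi_j^2$. Hence
\[
N\big(\tfrac12Z^v-\sqrt v\beta\big)\le C\sum_{j\le j_0}a_j\xi_j^2+Ca_*\sum_{j>j_0}2^{-(j-j_0)/2}\xi_j^2 .
\]
The right-hand side does not depend on $v$. At most $5u$ indices $j\le j_0$ satisfy $R_j>v_0$, so Lemma \ref{lem:tame}(a) gives the second bound.

Finally, \eqref{path2} gives $|Z_y^v-v|\le12\sqrt v\,\Gamma_y+36\Gamma_y^2$. Where $Z_y^v=0$, it gives $|Z_y^v-v|\le4\sqrt v\,\Gamma_y$. Therefore
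\[
|\cA(v)-v|\le C\sqrt{v_0\kappa}\sum_j2^{-j/2}\xi_j+C\kappa\sum_{j\le j_0}\xi_j^2 .
\]
Apply Lemma \ref{lem:tame}(a) and note that $j_0\le C(u+\sqrt{v_0/\kappa})$.
\end{proof}

\begin{lemma}\label{lem:ends}
Let $t>0$, $u\ge1$ and $V:=\ell_t^0$. Each of the following holds with probability at least $1-C\e^{-u}$:
\begin{itemize}
\item[\upshape(a)] $N(\ell_T)\le Ca_*u$ and $T\le C\kappa u$;
\item[\upshape(b)] $|\sqrt V-\sqrt t|\le C\sqrt{\kappa u}$;
\item[\upshape(c)] $N(\ell_t)\le Ca_*u$, provided that $u\ge t/\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $\P(|Y_0|>\kappa\e^u)\le\e^{-u}$. By symmetry, we may condition on $Y_0=a\in(0,\kappa\e^u]$ and work with the process $Z$ of (RK1). Let $j_0\le Cu$ be the least index with $R_{j_0}\ge\kappa\e^{2u}$. The process $Y$ reaches $R_{j_0}$ before $0$ with probability $a/R_{j_0}\le\e^{-u}$. So we may assume that $Z$ vanishes beyond $R_{j_0}$.

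Where $Z>0$, the process $\sqrt Z$ has martingale part $\beta$ and drift at most $1/(2\sqrt Z)$. Starting from the last $x\le y$ with $Z_x\le y$, we find $\sqrt{Z_y}\le2\Gamma_y$. Lemma \ref{lem:dom} with $H=\sqrt Z$, together with \eqref{basic}, now provides a tame sequence $(\xi_j')$ such that
\[
N(Z)\le C\sum_{j\le j_0}a_j(1+\xi_j'^2),\qquad\int Z\d m\le C\kappa\sum_{j\le j_0}\xi_j'^2.
\]
Since $T=\int\ell_T\d m$, Lemma \ref{lem:tame}(a) proves the claim.

(b) Fix $v>0$. By (a), (RK2) and Lemma \ref{lem:inv}, $|\tau_v-v|\le C(\sqrt{v\kappa u}+\kappa u)$ with probability at least $1-C\e^{-u}$. This implies $|\sqrt{\tau_v}-\sqrt v|\le C_1\sqrt{\kappa u}$ for an absolute $C_1$. Take $\sqrt{v_\pm}=\sqrt t\pm2C_1\sqrt{\kappa u}$, omitting the minus sign if the value is not positive. Then $\tau_{v_-}<t<\tau_{v_+}$, and so $v_-\le V\le v_+$.

(c) Almost surely, $\tau_V$ is the first zero of $Y$ after $t$. Write
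\[
\ell_t=\ell_T+(\ell_{\tau_V}-\ell_T)-(\ell_{\tau_V}-\ell_t).
\]
By stationarity, the last bracket has the law of $\ell_T$, so (a) bounds the outer terms. By (b), we may assume $V\le v_0:=C\kappa u$. Since $\Lambda(v_0)\le Ca_*u$, Lemma \ref{lem:inv} gives $\Q(N(Z^v)>Ca_*u)\le C\e^{-u}$ for all $v\le v_0$. The middle term is then bounded by (RK2) and \eqref{etemadi}.
\end{proof}

\subsection{The law of the noise at a fixed time}
In this subsection, $c_0\in(0,1/8)$ is a small absolute constant, fixed in Lemma \ref{lem:dens}. We assume $t\ge C_0\kappa$, where the absolute constant $C_0\ge16/c_0^3$ is sufficiently large.

On $\{T\le t\}$, let $g$ be the last zero of $Y$ before $t$. The process $(\tau_v-T)_v$ is a subordinator of mean $v$. It has no drift, since $m(\{0\})=0$. If $\Pi$ is its L\'evy measure, then $\overline\Pi(x):=\Pi((x,\infty))\one\{x>0\}$ is a probability density. Let $k$ be the convolution of $\overline\Pi$ with the law of $T$. From Lemma \ref{lem:ends}(a) and $\Var Z_y^1=4|y|$, we get
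\begin{equation}\label{kmean}
\int_0^\infty xk(x)\d x=\E T+\tfrac12\Var\cA(1)\le\E T+2\Big(\int\sqrt{|y|}\d m\Big)^2\le C\kappa .
\end{equation}
For measurable $F\ge0$, apply the compensation formula for excursions \cite[Chapter XII]{RY} to $\sum_{v>0}F(\ell_{\tau_{v-}}-\ell_T)\one\{\tau_{v-}\le t<\tau_v\}$. With (RK2), this gives
\[
\E\big[F(\ell_g-\ell_T);\,T\le t\big]=\int_0^\infty\E_\Q\big[F(Z^v)\,k(t-\cA(v))\big]\d v.
\]
By sampling from a regular conditional distribution, we obtain a path $\beta$ on an extension of the probability space such that
\begin{equation}\label{joint}
\begin{gathered}
\ell_g-\ell_T=Z^V(\beta)\quad\text{on }\{T\le t\},\\
\P(T\le t,\ V\in\mathrm dv,\ \beta\in\mathrm d\beta)=k(t-\cA(v))\d v\ \Q(\mathrm d\beta).
\end{gathered}
\end{equation}
On $\{T>t\}$, put $\beta=0$.

Define the following functions and set of paths, where $R_*:=\kappa/c_0$:
\begin{gather*}
\Theta=[\theta_-,\theta_+]:=\{y:\Gamma_y\le\sqrt t/8\},\qquad\delta:=\frac1{\sqrt t}\Big(\sqrt\kappa+\int\min\{\Gamma_y,\sqrt t/8\}\,m(\mathrm dy)\Big),\\
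\cE:=\{\max(\Gamma_{R_*},\Gamma_{-R_*})\le c_0\sqrt t\},\qquad D:=\int_{t/2}^{2t}k(t-\cA(v))\d v .
\end{gather*}
Let $\mathscr H$ be the $\sigma$-field generated by the path stopped at $\theta_-$ and $\theta_+$, and put $\overline D:=\E_\Q[D\mid\mathscr H]$. Both $\delta$ and $\cE$ are $\mathscr H$-measurable. Moreover,
\begin{equation}\label{delta}
m(\Theta^c)\le8\delta,\qquad\delta\le3c_0\ \text{ on }\cE,\qquad\|\delta\|_{L^p(\Q)}\le C\sqrt{p\kappa/t},\qquad\Q(\cE^c)\le C\e^{-ct/\kappa}.
\end{equation}
By \eqref{joint}, the law of $\beta$ restricted to the event
\[
\Omega_0:=\{T\le t,\ t/2\le V\le2t,\ \beta\in\cE\}
\]
is $\one_\cE D\cdot\Q$.

\begin{lemma}\label{lem:dens}
If $c_0$ is small enough, then $\Q$-a.s.\ on $\cE$ one has $D\le2$ and $|\overline D-1|\le C\delta\le1/2$. Furthermore, $\P(\Omega_0^c)\le C\e^{-ct/\kappa}$.
\end{lemma}
\begin{proof}
The constants in the first two steps do not depend on $c_0$.

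\medskip\noindent\textbf{\textsl{Upper bound.}}
For $v\in[t/2,2t]$ and $y\in\Theta$, \eqref{path1} applies. Differentiating the equation for $r$ with respect to its initial value gives, for $y\ge0$,
\[
\partial_vZ_y^v=\frac{r_y}{\sqrt v}\exp\Big(\int_0^y\frac{\mathrm dx}{2r_x^2}\Big).
\]
The exponent is at most $2y/v\le\Gamma_y/(2\sqrt v)$. So $\partial_vZ_y^v$ and $Z_y^v/v$ both lie in $(0,2]$ and differ from $1$ by at most $C\Gamma_y/\sqrt t$. Consequently, $\cA^\circ(v):=\int_\Theta Z^v\d m$ satisfies
\begin{equation}\label{slope}
|(\cA^\circ)'(v)-1|\le C_1\delta,\qquad|\cA^\circ(v)/v-1|\le C_1\delta,\qquad v\in[t/2,2t],
\end{equation}
with an absolute $C_1$. Take $c_0$ so small that $C_1\delta\le1/4$ on $\cE$. Since $\cA-\cA^\circ$ is nondecreasing, $\cA$ increases at rate at least $1-C_1\delta$. As $k$ is a probability density, it follows that $D\le(1-C_1\delta)^{-1}\le1+2C_1\delta$ on $\cE$. The same bound holds for $\overline D$.

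\medskip\noindent\textbf{\textsl{Lower bound.}}
Fix a stopped path in $\cE$ and put $z_\pm(v):=Z_{\theta_\pm}^v$. For the diffusion $Y$ started at $\theta_+$, let $\mathsf T_+(z)$ be the time spent above $\theta_+$ until its local time at $\theta_+$ exceeds $z$. Define $\mathsf T_-$ in the same way below $\theta_-$, independently of $\mathsf T_+$, and write $\P'$ for their joint law. Both are subordinators without drift. Their L\'evy tails $\overline\Pi_\pm$, set to zero on $(-\infty,0]$, satisfy
\[
\int(\overline\Pi_++\overline\Pi_-)=\E'[\mathsf T_+(1)+\mathsf T_-(1)]=m(\Theta^c).
\]
Apply the strong Markov property of $\beta$ at $\theta_\pm$ and (RK2) at these levels. For each fixed $v$, they show that the conditional law of $\cA(v)$ given $\mathscr H$ is the law of
\[
\widetilde\cA(v):=\cA^\circ(v)+\mathsf T_+(z_+(v))+\mathsf T_-(z_-(v)).
\]
Hence $\overline D=\E'\int_{t/2}^{2t}k(t-\widetilde\cA(v))\d v$, by Tonelli's theorem.

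The function $\widetilde\cA$ is strictly increasing with continuous part $\cA^\circ$. It therefore maps the measure $\mathrm d\cA^\circ$ to Lebesgue measure on its range $\mathcal R:=\widetilde\cA([t/2,2t])$. By \eqref{slope},
\begin{equation}\label{range}
(1+C_1\delta)\,\overline D\ge\int_{3t/4}^tk(t-x)\,\P'(x\in\mathcal R)\d x .
\end{equation}
Fix $x\in[3t/4,t]$. We have $\widetilde\cA(2t)\ge3t/2$. So if $x\notin\mathcal R$, then either $\widetilde\cA(t/2)>x$ or $\widetilde\cA$ jumps over $x$. Since $\cA^\circ(t/2)\le5t/8$ and $z_\pm(t/2)\le t$, Markov's inequality bounds the probability of the first event by $8m(\Theta^c)$. By the compensation formula, the second has probability
\[
\sum_\pm\E'\int_{t/2}^{2t}\overline\Pi_\pm\big(x-\widetilde\cA(v)\big)\,z_\pm'(v)\d v\le\frac83\,m(\Theta^c).
\]
Here we used that $z_\pm'\le2$ and that $\widetilde\cA$ increases at rate at least $3/4$. Thus $\P'(x\in\mathcal R)\ge1-C\delta$. By \eqref{kmean}, $\int_{t/4}^\infty k\le C\kappa/t\le C\delta$. Now \eqref{range} gives $\overline D\ge1-C\delta$. We fix $c_0$ so that the resulting bound on $|\overline D-1|$ is at most $1/2$ on $\cE$.

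\medskip\noindent\textbf{\textsl{The exceptional event.}}
Lemma \ref{lem:ends} with $u=ct/\kappa$ shows that $T\le t$ and $t/2\le V\le2t$ with probability at least $1-C\e^{-ct/\kappa}$. Suppose that these hold but $\beta\notin\cE$. Then $\Gamma_y=c_0\sqrt t$ for some $|y|\le R_*$. As $\sqrt{R_*}\le c_0\sqrt t/4$, there is an $x$ between $0$ and $y$ with $|\beta_x|\ge3c_0\sqrt t/4$. By \eqref{path1}, $|r_x^V-\sqrt V|\ge c_0\sqrt t/2$, and so $|Z_x^V-V|>c_0t/3$. Since $g=\tau_{V-}$, this implies
\[
\sup_{v\le2t}\ \sup_{|x|\le R_*}\big|\ell_{\tau_v}^x-\ell_T^x-v\big|>c_0t/3 .
\]
By (RK2), \eqref{etemadi} and \eqref{path2}, the probability of this event is at most $6\Q(\Gamma_{R_*}>c\sqrt t)\le C\e^{-ct/\kappa}$.
\end{proof}

\subsection{Construction of the coupling}
\begin{proof}[Proof of Theorem \ref{thm:lt}]
If $t<C_0\kappa$, let $B$ be independent of $X$. For $t\ge C_0\kappa$, we construct $B$ in two steps.

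\medskip\noindent\textbf{\textsl{Resampling the tails.}}
Let $\widehat\beta$ agree with $\beta$ on $\Theta$ and continue outside $\Theta$ with independent Brownian increments. Its law restricted to $\Omega_0$ is $\one_\cE\overline D\cdot\Q$. Define the probability density
\[
\widetilde D:=\frac{\one_\cE\overline D+\one_{\cE^c}}{\P(\Omega_0)+\Q(\cE^c)} .
\]
By Lemma \ref{lem:dens} and \eqref{delta}, the denominator differs from $1$ by at most $C\e^{-ct/\kappa}\le C\sqrt{\kappa/t}\le C\delta$. Thus, for large $C_0$,
\begin{equation}\label{Dtilde}
\tfrac13\le\widetilde D\le2,\qquad\|\widetilde D-1\|_{L^p(\Q)}\le C\sqrt{p\kappa/t},\quad p\ge1.
\end{equation}
The law of $\widehat\beta$ is within total variation distance $C\e^{-ct/\kappa}$ of $\widetilde D\cdot\Q$. On a further extension, there is therefore a path $\widetilde\beta$ with law $\widetilde D\cdot\Q$ such that
\[
\Omega_1:=\Omega_0\cap\{\widetilde\beta=\widehat\beta\}\qquad\text{satisfies}\qquad\P(\Omega_1^c)\le C\e^{-ct/\kappa}.
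\]

\medskip\noindent\textbf{\textsl{Removing the density.}}
Regard a two-sided path as the planar path $(\beta_y,\beta_{-y})_{y\ge0}$, with natural filtration $(\mathscr F_y)$. Write $\mathsf M_y:=\E_\Q[\widetilde D\mid\mathscr F_y]=1+\int_0^y\vartheta\cdot\mathrm d\beta$. Let $h_y:=\int_0^y\vartheta_x/\mathsf M_x\d x$, evaluated at $\widetilde\beta$ and read again as a two-sided path. By Girsanov's theorem,
\[
B:=\widetilde\beta-h
\]
is a two-sided Brownian motion. Since $\mathsf M\ge1/3$, we have $\|h'\|_{L^2(\R)}^2\le9\langle\mathsf M\rangle_\infty$. By \eqref{garsia} and \eqref{Dtilde}, the $L^p(\P)$ norm of $\|h'\|_{L^2(\R)}$ is at most $Cp\sqrt{\kappa/t}$. Markov's inequality with $p=u$ gives
\begin{equation}\label{shift}
\P\big(\|h'\|_{L^2(\R)}>Cu\sqrt{\kappa/t}\big)\le\e^{-u}.
\end{equation}

\medskip\noindent\textbf{\textsl{Bounding the error.}}
First let $t\ge C_0\kappa$ and $u\le ct/\kappa$, with $c$ such that $\P(\Omega_1^c)\le C\e^{-u}$. On $\Omega_1$,
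\begin{align*}
\tfrac12\ell_t-\sqrt tB={}&\tfrac12\ell_T+\tfrac12(\ell_t-\ell_g)+\big(\tfrac12Z^V-\sqrt V\beta\big)\\
&+(\sqrt V-\sqrt t)\beta+\sqrt t(\beta-\widehat\beta)+\sqrt t\,h .
\end{align*}
We bound the seminorm $N$ of each of the six terms outside an event of probability $C\e^{-u}$. By Lemma \ref{lem:dens}, the laws of $\beta$ and $\widehat\beta$ restricted to $\Omega_0$ are at most $2\Q$.

The first term contributes at most $Ca_*u$, by Lemma \ref{lem:ends}(a). The same holds for the second, because the stationary diffusion is reversible and time reversal on $[0,t]$ exchanges these two terms.

The third term contributes at most $C(\Lambda(2t)+a_*u)\le C(\Lambda(t)+a_*u)$, by Lemma \ref{lem:inv} with $v_0=2t$. The substitution $v=V$ is justified because $E$ does not depend on $v$ and the law in \eqref{joint} is absolutely continuous with respect to $\mathrm dv\otimes\Q$.

The fourth term contributes at most $C\sqrt{\kappa u}\cdot a_*\sqrt{u/\kappa}=Ca_*u$, by Lemmas \ref{lem:ends}(b) and \ref{lem:inv}.

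For the fifth term, put $y_0:=t/(512u)$. Then $\Q(\Gamma_{\pm y_0}>\sqrt t/8)\le2\e^{-u}$, so we may assume that $\beta=\widehat\beta$ on $[-y_0,y_0]$. By \eqref{xi} and Lemma \ref{lem:tame}(a),
\[
\sqrt t\,N(\beta-\widehat\beta)\le2\sqrt t\sum_{j:\,R_j\ge y_0}w_j\big(\xi_j(\beta)+\xi_j(\widehat\beta)\big)\le C\sqrt{tu}\,\frac{a_*}{\sqrt{y_0}}\le Ca_*u .
\]

The sixth term contributes at most $\sqrt t\max_\phi\|\phi\|_{L^2}\|h'\|_{L^2}\le Ca_*u$, by \eqref{basic} and \eqref{shift}.

In all remaining cases, $t\le C\kappa u$. Lemma \ref{lem:ends}(c), applied with $Cu$ in place of $u$, then gives $N(\ell_t)\le Ca_*u$. The first bound of Lemma \ref{lem:inv} gives $\sqrt t\,N(B)\le Ca_*\sqrt{tu/\kappa}\le Ca_*u$. Both hold with probability at least $1-C\e^{-u}$, which completes the proof.
\end{proof}

\section{Proofs for Section \ref{sec:conc}}\label{app:sharp}
\begin{proof}[Proof of Proposition \ref{prop:sharp}]
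\textbf{\textsl{Part (a).}}
On $\{T>t\}$, we have $|\GG_t(f)|\ge\sqrt t\min\{\mu(f),1-\mu(f)\}$. Taking $u=\lambda t$ with a small $\lambda>0$ gives $\P(T>t)\le3\e^{-\lambda t}$ for large $t$. Hence $\E\e^{\lambda T/2}<\infty$. The rest is the known link between hitting times and spectral gaps \cite{LLS}. Kac's moment formula states that
\[
\E_yT^n=2n\int_0^\infty(y\wedge z)\,\E_zT^{n-1}\,m(\mathrm dz),\qquad y>0,
\]
where the subscript is the starting point of $Y$. By induction, $\E_yT^n\ge n!\,(2R\,m([R,\infty)))^n$ for $y\ge R$. Therefore $\lambda R\,m([R,\infty))<1$ for all $R>0$. The negative half-line is treated in the same way.

\medskip
In (b) and (c), we have $\rho=\frac12\cosh^{-2}$ and $\sca(x)=x+\frac12\sinh2x$. The density $m'=\rho^2\circ\sca^{-1}$ of $m$ is thus comparable to $(1+|y|)^{-2}$, and we may take $\kappa$ to be an absolute constant. The set $\mathcal D_t:=\{R_j:t^{2/3}\le R_j\le t^{3/4}\}$ has cardinality of order $\log t$.

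\medskip\noindent\textbf{\textsl{Part (b).}}
Fix a smooth $\chi\ge0$ with support in $(1,2)$ and $\|\chi\|_{L^2}=1$. Put $\chi_R:=R^{-1}\chi(\cdot/R)$ and $f_R:=-(\chi_R'/(2m'))\circ\sca$. The functions $f_{R_j}$ are uniformly bounded and have disjoint supports, and $\phi_{f_R}=\chi_R$. Let $\FF$ consist of all finite sums $\sum\pm f_{R_j}$ over distinct indices. Both $\GG_t$ and $\GG$ are a.s.\ linear on this class. Put $n=n(R):=\sqrt{t/R}$. The function $x\mapsto n\sin(x/n)$ is odd and $1$-Lipschitz, so every coupling satisfies
\[
\sqrt t\,\E\|\GG_t-\GG\|_\FF\ge\sum_{R\in\mathcal D_t}\E\big|S_t(\chi_R)-\sqrt t\,\GG(f_R)\big|\ge\sum_{R\in\mathcal D_t}n\,\big|\E\sin(S_t(\chi_R)/n)\big|.
\]
It suffices to show that the last summands converge to a positive constant, uniformly in $R\in\mathcal D_t$.

These summands depend only on the law of $X$, so we may compute them in the construction of Appendix \ref{app:lt}. Note that $t^{1/8}\le n\le t^{1/6}$. The process $Y$ reaches $R$ during $[0,T]$ or $[g,t]$ with probability at most $2\E\min\{1,|Y_0|/R\}\le CR^{-1/2}=o(1/n)$. We discard this event. Discarding further events of probability $o(1/n)$, we may assume that $\Omega_1$ occurs and that
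\[
\theta_+>2R,\qquad|\sqrt V-\sqrt t|\le\log t,\qquad\sup_y\Big|\sqrt R\int_0^y\chi_R\d\beta\Big|\le\log t .
\]
Put $\eta:=\sqrt R\int\chi_R\d\beta$ and $Q:=\int\chi_R\beta\d\beta$. By \eqref{path1}, $\Delta_{2R}\le2R/\sqrt V$. Using \eqref{tanaka} and \eqref{joint}, and integrating the term with $\Delta$ by parts, we obtain
\[
S_t(\chi_R)=\sqrt{V/R}\,\eta+Q-\int\chi_R\Delta\d\beta=n\eta+Q+O\Big(\frac{\log^2t}{\sqrt R}+\frac{\log t}n\Big).
\]
On the retained event, $\beta=\widetilde\beta$ on $[0,2R]$. By \eqref{Dtilde}, the law of $\widetilde\beta$ is within total variation distance $O(t^{-1/2})=o(1/n)$ of $\Q$. Under $\Q$, Brownian scaling shows that the law of $(\eta,Q)$ does not depend on $R$. Hence
\[
n\,\E\sin(S_t(\chi_R)/n)=n\,\E_\Q\sin(\eta+Q/n)+o(1)=\E_\Q[Q\cos\eta]+o(1).
\]
The variable $Q$ belongs to the second Wiener chaos, and the projection of $\cos\eta$ onto this chaos is $-\frac12\e^{-1/2}(\eta^2-1)$. It\^o's isometry therefore gives
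\[
\E_\Q[Q\cos\eta]=-\e^{-1/2}\int\chi^2(y)\int_0^y\chi(x)\d x\d y<0 .
\]

\medskip\noindent\textbf{\textsl{Part (c).}}
For $R\in\mathcal D_t$, let $J_{R,1}$ and $J_{R,2}$ be the two halves of $[R,2R]$. Denote the Lebesgue averages of $\ell_t$ and $B$ over $J_{R,i}$ by $\overline\ell_{R,i}$ and $\overline B_{R,i}$. Now let $n$ be a positive integer. Consider the $n$-dimensional space of step functions on the partition of $J_{R,i}$ into $n$ equal intervals. Let $\Psi_{R,i}$ be a countable dense subset of its $L^2$ ball of radius $(nR)^{-1/2}$. Define $\FF_n$ by
\[
\{\psi_f:f\in\FF_n\}=\Big\{\sum_{R\in\mathcal D_t}\psi_R:\ \psi_R\in\Psi_{R,1}\cup\Psi_{R,2}\Big\}.
\]
This class has $a_*(\{\psi_f\})\le C$.

Fix $t$ and let $n\to\infty$. The functions in $\FF_n$ are supported in a fixed compact set, and their $L^2$ norms tend to zero uniformly. So $\sup_f\|fb\|_*\to0$ and $\varsigma\to0$, and the contributions of $\phi_{fb}$ and of the boundary term in \eqref{repH} vanish in the limit. The quadratic variation of $y\mapsto\ell_t^y$ on an interval $J$ is $4\int_J\ell_t^y\d y$, in probability \cite[Theorem VI.1.21]{RY}. Maximising \eqref{tanaka} over each ball, we conclude that
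\[
\sqrt t\,\big(\|\HH_t\|_{\FF_n}-\E\|\HH\|_{\FF_n}\big)\ \longrightarrow\ \Xi_t:=\sum_{R\in\mathcal D_t}\frac{\max_i\overline\ell_{R,i}^{\,1/2}-\sqrt t}{\sqrt R}\qquad\text{in probability.}
\]

Next let $t\to\infty$. Apply \eqref{intro:kmt} to the uniformly bounded functions $(2R^{-2}\one_{J_{R,i}}/m')\circ\sca$. Uniformly in $R\in\mathcal D_t$ and $i$, this gives
\[
\overline\ell_{R,i}=t+2\sqrt t\Big(\overline B_{R,i}-\int B\d m\Big)+R\cdot O_\P(\log t).
\]
Also $\max_{R,i}|\overline B_{R,i}|/\sqrt R=O_\P(\sqrt{\log t})$. Taking square roots yields
\[
\Xi_t=\sum_{R\in\mathcal D_t}\frac{\max_i\overline B_{R,i}}{\sqrt R}+O_\P(t^{-1/8}\log^2t).
\]
By Brownian scaling, the summands form a stationary ergodic sequence in $j$, where $R=R_j$. Their mean $\frac12\E|\overline B_{R,1}-\overline B_{R,2}|/\sqrt R$ is positive. Hence $\P(\Xi_t>2c\log t)\to1$ for some $c>0$. For each large $t$, the class $\FF=\FF_n$ with $n$ sufficiently large has the required properties.
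\end{proof}

\end{document}
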